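\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\ci}{\mathcal I}
\newcommand{\ct}{\mathcal T}
\newcommand{\hcm}{\widehat{\mathcal M}}
\newcommand{\ba}{\mathbf a}
\newcommand{\Si}{\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cp}{\mathbb{CP}^2}
\newcommand{\cpb}{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\Min}{Min}

\begin{document}

\title{Integral and mod $p$ forms of Fr\o yshov's inequality\\
in instanton Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
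\maketitle

\begin{abstract}
Let $X$ be a smooth $4$-manifold with $b_2^+=1$, bounded by a homology
sphere $Y$ and containing a surface of genus $g$ and self-intersection~$1$.
We strengthen Fr\o yshov's inequality for $h(Y)$ by a congruence which, up
to a $2$-adic term, halves the coefficient of $g$. We also prove the
corresponding inequalities for the invariants $q_2$ and $h_p$, for all
primes. Each result is sharp in every genus $g\ge1$.
\end{abstract}

\section{Introduction}

Fr\o yshov's invariant $h$ of homology $3$-spheres \cite{Fr1} is defined by
instanton Floer theory with rational coefficients. In \cite{Fr2} he
estimated it in the following situation. Let $X$ be a smooth, compact,
connected, oriented $4$-manifold with $b_2^+(X)=1$ whose boundary is a
homology sphere $Y$. Let $\Si\subset X$ be a closed, connected, oriented
surface of genus $g$ with $\Si\cdot\Si=1$. Let $\ct$ be the torsion subgroup
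of $H^2(X;\z)$ and $\cl\subset H^2(X;\z)/\ct$ the orthogonal complement of
$\Si$, which is a negative definite unimodular lattice. For $w\in\cl$ let
$\Min(w)$ be the set of shortest vectors in $w+2\cl$, and call $w$
\emph{extremal} if $w\in\Min(w)$. Given such a $w$, a vector $a\in\cl$, and
an integer $m\ge0$ with $m\equiv w^2\bmod2$, set
\begin{equation}\label{eta0}
\eta=\sum_{z\in\Min(w)}(-1)^{((z+w)/2)^2}(a\cdot z)^m.
\end{equation}
The main theorem of \cite{Fr2} says that
$4h(Y)+4\lceil g/2\rceil\ge|w^2|-m$ whenever $\eta\ne0$. Our first aim is to
strengthen this by working over the integers.

\begin{thm}\label{thm1}
If $\eta\neq0$ then
\[4h(Y)+\min\Bigl\{4\lceil g/2\rceil,\;
g+1+\tfrac12v_2\bigl(\tau(Y)\,|\ct|\,\eta\bigr)\Bigr\}\ \ge\ |w^2|-m.\]
\end{thm}

Here $v_2$ is the $2$-adic valuation, and $\tau(Y)$ is a positive integer
which depends only on the homology cobordism class of $Y$, with
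$\tau(S^3)=1$. Thus the genus enters with coefficient $1$ rather than $2$,
unless $\eta$ is highly divisible by $2$.

Fr\o yshov also defined homomorphisms $h_p$ for odd primes $p$ \cite{Fr1} and
$q_2$ \cite{Fr3}, using coefficients in $\z/p$ and $\z/2$. Our second aim is
to prove the inequality in each of these characteristics.

\begin{thm}\label{thm2}
If $|\ct|$ is odd then
\[q_2(Y)+g\ge f_2(\cl).\]
If $p$ is an odd prime which does not divide $|\ct|$ then
\[h_p(Y)+\lceil g/2\rceil\ge e_p(\cl).\]
\end{thm}

The non-negative integers $f_2(\cl)$ and $e_p(\cl)$, as well as $\tau(Y)$,
are defined in Section~\ref{general}. There we also allow $b_2^+>1$ and show
that the results are sharp for every $g\ge1$.

The closest earlier work is that of Scaduto \cite{Sc}. He extended the
rational inequality to several surfaces of any genus, and for closed $X$ he
proved versions mod~$4$ (with the explicit bound for $g\le128$) and mod~$8$
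(for $g=1$). Theorem~\ref{gen} below contains these two bounds, the first
now for all $g$. Scaduto introduced $f_2$, obtained $g\ge f_2(\cl)$ for
closed $X$ and even $g\le128$, and left the general case of this inequality
open. Theorem~\ref{thm2} settles it. He also observed that Fr\o yshov's
argument adapts to odd characteristic, given a suitable relation in the
Floer ring of $S^1\times\Si$; for odd $p$ our contribution is that relation,
for all $g$ and $p$. Taking $X=Z\#\cp2$ with $Z$ negative definite, one
recovers the lower bound for $q_2$ in \cite[Theorem~1.3]{Fr3}.

In \cite[Theorem~1.4]{Fr3} the value of $q_2$ on a knot surgery is bounded
by a number of crossing changes. We can now bound it by the slice genus.

\begin{cor}
Let $K$ be a knot in a homology sphere $Y$ which bounds a surface of genus
$g$ in $[0,1]\times Y$, and let $Y'$ be obtained by $-1$ surgery on $K$. Then
\[0\le q_2(Y')-q_2(Y)\le g,\qquad
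0\le h_p(Y')-h_p(Y)\le\lceil g/2\rceil.\]
\end{cor}

Indeed, removing a neighbourhood of an arc from the surgery cobordism gives
a manifold $X$ with boundary $\overline Y\#Y'$, with $H_1=0$, and with $H_2$
generated by a surface of genus $g$ and square $-1$. Apply
Theorem~\ref{thm2} to $\overline X$ and to $X\#\cp2$.

\tableofcontents

\section{The general inequalities}\label{general}

\begin{defn}
Let $w$ be an extremal vector in a definite unimodular lattice $\cl$. Let
$\ba=(a_1,\dots,a_m)$ be a sequence in $\cl$ with all $a_j\cdot w$ even, and
put $\ba(z)=\prod_j(a_j\cdot z/2)$. Set
\begin{align*}
\eta(\cl,w,\ba)&=\sum_{z\in\Min(w)}(-1)^{((z+w)/2)^2}\ba(z)\in\z
&&\text{if $m\equiv w^2\bmod 2$},\\
\bar\eta(\cl,w,\ba)&=\sum_{z\in\Min(w)/\pm1}\ba(z)\in\z/2
&&\text{if $w\ne0$}.
\end{align*}
Let $e_p(\cl)$ be the supremum of $\lceil(|w^2|-m)/4\rceil$ over all
$(w,\ba)$ with $\eta\not\equiv0\bmod p$. Let $f_2(\cl)$ be the supremum of
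$0$ and of $|w^2|-m-1$ over all $(w,\ba)$ with $\bar\eta=1$.
\end{defn}

One recovers \eqref{eta0} by taking $a_j=2a$ for all $j$.

We use the following facts from \cite{Fr1,Fr3}. Let $\delta_0$ and
$\delta'_0$ be the functional on $HF^4$ and the class in $HF^1$ which count
trajectories to and from the trivial connection $\theta$. The homomorphisms
$h,h_p,q_2$ take the value $1$ on $Y_1=\Si(2,3,5)$. If $h=0$ then
$\delta'_0$ vanishes over $\q$, and if $h_p=0$ it vanishes over $\z/p$.
Finally, let $u_3$ be the cup product with $w_3$ of the base-point
fibration. Then
\begin{equation}\label{qtwo}
q_2(Y)>0\quad\text{if some $D\in HF^4(Y;\z/2)$ has $u_3D=0$ and
$\delta_0D=1$.}
\end{equation}

Let $Y_0$ be the connected sum of $Y$ with $|h(Y)|$ copies of $Y_1$,
oriented so that $h(Y_0)=0$. We define
\[\tau(Y)=16^{\max(-h(Y),0)}\cdot
\bigl(\text{order of $\delta'_0$ in $HF^1(\overline Y_0;\z)$}\bigr).\]
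Homology cobordisms preserve $\delta'_0$ \cite[Section~3]{Fr1}, hence also
$\tau$. For even $N$ set
\[\nu(g,N)=2(N-g-1)+[\,g\text{ even}\,]+[\,N\equiv2\bmod4\,],\]
where a bracket is $1$ if the condition holds and $0$ otherwise.

\begin{thm}\label{gen}
Let $X$ and $Y$ be as before, except that $b=b_2^+(X)\ge1$ is arbitrary.
Let $\Si_1,\dots,\Si_b\subset X$ be disjoint surfaces of self-intersection
$1$ and genera $g=g_1,g_2,\dots,g_b$, and let $\cl$ be their orthogonal
complement.
\begin{description}
\item[(i)] Suppose $g_i=1$ for $i\ge2$. Given $(w,\ba)$ with
$m\equiv w^2\bmod2$, set $N=|w^2|-m-4(h(Y)+b-1)$. Then
\[v_2\bigl(\tau(Y)\,|\ct|\,\eta(\cl,w,\ba)\bigr)\ge\nu(g,N),\]
and $\eta(\cl,w,\ba)=0$ if $N>4\lceil g/2\rceil$.
\item[(ii)] Suppose $g_i=1$ for $i\ge2$. If $p$ is an odd prime not dividing
$|\ct|$ then $h_p(Y)+\lceil g/2\rceil+b-1\ge e_p(\cl)$.
\item[(iii)] If $|\ct|$ is odd then $q_2(Y)+\sum_ig_i\ge f_2(\cl)$.
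\end{description}
\end{thm}

The vanishing statement in (i) is \cite[Theorem~2]{Fr2}.
Theorems~\ref{thm1} and \ref{thm2} follow from the case $b=1$. We do not
claim that the factor $\tau(Y)$ is the best possible, and we have no version
of the congruence in (i) which is symmetric in the $\Si_i$.

\begin{prop}
For every $g\ge1$ there is an $X$ with $b=1$, $Y=S^3$ and $\ct=0$ for which
equality holds in (ii) and (iii), and in (i) with $N=4\lceil g/2\rceil$.
\end{prop}

\begin{proof}
Set $k=g+1$. The Brieskorn sphere $\Si(2,2k-1,4k-3)$ is $-1$ surgery on a
torus knot of genus $g$. It also bounds a plumbing with form $-\Gamma_{4k}$,
where
\[\Gamma_{4k}=\{x\in\z^{4k}\cup(\z+\tfrac12)^{4k}\mid\textstyle\sum x_i\in2\z\},\]
see \cite[Section~2]{Fr2}. Gluing the plumbing to the trace of the surgery
and removing a ball we get $X$, with $\cl=-\Gamma_{4k}$.

The vector $w=(\frac12,\dots,\frac12)$ has $\Min(w)=\{\pm w\}$, so
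$f_2(\cl)\ge k-1=g$. Now let $w=(1^N,0^{4k-N})$ with $N=4\lceil g/2\rceil$.
Then $\Min(w)$ consists of the $2^{N-1}$ vectors obtained from $w$ by an even
number of sign changes and, if $g$ is odd, of as many vectors supported on
the other $N$ coordinates. All signs in $\eta$ are positive. So for $m=0$ we
have $\eta=2^{2g+2}$ if $g$ is odd and $\eta=2^{2g-1}$ if $g$ is even. In
both cases $\eta=2^{\nu(g,N)}$, and $e_p(\cl)\ge\lceil g/2\rceil$.
\end{proof}

Two examples show what is gained in Theorem~\ref{thm1}. In the unimodular
lattice $A_{15}^+$ the vector $w=((\frac12)^8,(-\frac12)^8)$ has norm $4$
and is not a sum of two non-zero orthogonal vectors, so $\Min(w)=\{\pm w\}$.
The sum of $k$ copies of $w$ in $\cl=-kA_{15}^+$ has $\eta=2^k$. For fixed
$Y$ and $\ct$ we get $g\ge\frac72k-O(1)$, whereas the same vector gives
$g\ge2k-O(1)$ in \cite{Fr2}.

Next let $X$ be closed with $|\ct|$ odd, and let $-\cl$ be the Niemeier
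lattice
\[A_{24}^+=\{y/5\mid y\in\z^{25},\ \textstyle\sum y_i=0,\
y_i\equiv y_j\bmod5\}.\]
The class of $y/5$ modulo $2\cl$ is determined by the set of odd $y_i$. If
this set has eight elements then the shortest $y$ have the shapes
$(5^4,-5^4;0^{17})$ and $\pm(3^8;8,-2^{16})$, with exponents denoting
repetition. Thus $|w^2|=8$ and $\eta=70+34=104$, so $g\ge6$. This is attained
by a quintic in $\cp\#24\cpb$. In particular, no bound on
$\lceil g/2\rceil$ could exclude $g=5$.

The proof of Theorem~\ref{gen} begins with a reduction modelled on
\cite[Proposition~2]{Fr2}.

\begin{prop}\label{reduce}
In proving each part of Theorem~\ref{gen} we may assume that $b_1(X)=0$,
that the relevant invariant $h$, $h_p$ or $q_2$ of $Y$ is zero, and that the
vector $w$ under consideration is odd on some sphere disjoint from the
$\Si_i$.
\end{prop}

\begin{proof}
Surgery on loops makes $b_1=0$ without changing $\cl$ or $\ct$.

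Suppose $w\ne0$, so that there is a $u\in\cl$ with $u\cdot w$ odd. Let $r$ be
a shortest non-zero vector in $\langle-1\rangle$ or in $-E_8$, and let $r'$
be a vector in the same lattice with $r\cdot r'=-1$. Add this lattice to
$\cl$, replace $w$ by $w+r$, and append $u+r'$ to $\ba$. Each
$z\in\Min(w)$ is replaced by the two vectors $z\pm r$, on which the new
factor takes the values $(u\cdot z\mp1)/2$. Hence $\bar\eta$ is unchanged.
In the case of $\langle-1\rangle$ the two vectors have opposite signs, and
$\eta$ is unchanged too. Therefore a blow-up provides the required sphere.
(If $w=0$ and the invariant of $Y$ is zero there is nothing to prove.)
Since $f_2(-E_8)\ge1$, we also see that
\begin{equation}\label{addE8}
f_2(\cl\oplus-E_8)\ge f_2(\cl)+1.
\end{equation}

If the invariant of $Y$ is $k>0$, form the boundary sum of $X$ with $k$
copies of the trace of $+1$ surgery on the right-handed trefoil. Each has
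boundary $\overline Y_1$ and contributes a torus of square $1$. If the
invariant is $-k<0$, add instead $k$ copies of the negative definite $E_8$
manifold. For (iii) we then use \eqref{addE8}. For (i) and (ii) we add to
$w$ a vector of square $-4$ in each copy, which multiplies $\eta$ by $16^k$.
In (i) neither operation changes $N$ or $\tau(Y)\eta$.
\end{proof}

\section{Outline of proof}

Suppose for simplicity that $X$ is closed, $b=1$ and $\ct=0$. In
$X\#\cpb$, with exceptional sphere $S$, the classes $[\Si]\pm[S]$ are
represented by surfaces $\Si^\pm$ of square zero. Fr\o yshov uses a path of
metrics which stretches along $S^1\times\Si^-$ at one end and along
$S^1\times\Si^+$ at the other. The reducible instantons on the way
contribute $\eta$, which is always even.

We use half of this path, starting with a metric which has a long connected
sum neck. There the cut-down moduli space is empty, by the dimension count
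familiar from blow-up formulae. The reducibles now contribute $\eta/2$, or
$\bar\eta$ if we cut down by $w_2$ and count mod~$2$. This number therefore
equals the number of ends, which is a pairing in the Floer cohomology of
$S^1\times\Si^+$.

What remains is to find relations in that ring over the integers. They are
stated in Proposition~\ref{rel} and proved in the last two sections. The
main point for Theorem~\ref{thm1} is that Mu\~noz' relations and the blow-up
formula of Fintushel and Stern involve the same elliptic function.

\section{The family of metrics}

From now on we make the assumptions of Proposition~\ref{reduce}. Moduli
spaces, perturbations and orientations are as in \cite[Section~4]{Fr2}, and
we use the compactness and gluing theory of \cite{D}.

Let $W$ be obtained from $X$ by adding the end $\R_+\times Y$ and blowing up
once in a tubular neighbourhood of each $\Si_i$, away from $\Si_i$. Let $V_i$
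be the blown-up neighbourhood, $S_i\subset V_i$ the exceptional sphere, and
$\Si_i^+=\Si_i\#S_i$. Let $W^-$ be the complement of the $V_i$.

Choose metrics on $W$, parametrized by $t\in Q=(0,\infty)^b$, as follows.
\begin{itemize}
\item Outside $\bigcup V_i$ the metric is independent of $t$ and contains
cylinders $[0,T]\times\partial V_i$. On $V_i$ it depends only on $t_i$.
\item For large $t_i$, a fixed neighbourhood of $\Si_i^+$ is joined to the
rest of $W$ by a cylinder $[0,t_i]\times S^1\times\Si_i^+$.
\item For small $t_i$, the $i$'th summand $\cpb$ is joined to the rest of $W$
by a cylinder $[0,1/t_i]\times S^3$.
\end{itemize}
In the last two cases only the length of the cylinder varies with $t_i$. We
extend the family to $\overline Q=[0,\infty)^b$, letting $t_i=0$ mean that
the $i$'th summand has been split off. For small $t_i$ the perturbations are
supported away from that summand, and they are chosen generic over every
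face of $\overline Q$.

\section{Reducibles}

Let $\sigma_i$ and $s_i$ be the classes dual to $\Si_i$ and $S_i$, and let
$E\to W$ be a $U(2)$ bundle with $c_1(E)=c=w+\sum s_i$ modulo torsion. Let
$\cm_k$ be the moduli space, parametrized by $Q$, of projectively
anti-self-dual connections with limit $\theta$ and relative second Chern
class $k$. Then
\[\dim\cm_k=8k+2|w^2|-3.\]
We write $\cm_\rho$ for such a space with irreducible limit $\rho$.

Let $\omega_{i,t}$ be the self-dual harmonic $L^2$ form of norm one whose
integral over $\Si_j$ is positive for $j=i$ and zero otherwise. For
$v\in H^2(W;\R)$ define
\[f_v:\overline Q\to\R^b,\qquad
f_v(t)=\bigl([\omega_{i,t}]\cdot v\bigr)_{1\le i\le b}.\]
This map is continuous. When $t_j=0$ all the forms vanish on the $j$'th
summand $\cpb$, so $f_v(t)$ does not depend on the coefficient of $s_j$ in
$v$. By \cite[Sections~6 and 9]{Fr2} there are $|\ct|$ reducible points in
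$\cm_k$ for each pair $(\pm v,t)$ such that $v\equiv c\bmod2$,
$v^2=c^2-4k$ and $f_v(t)=0$.

\begin{lemma}\label{red}
For large $T$, and after a small change of the metric in a ball in $W^-$,
the following holds.
\begin{description}
\item[(i)] If $v\equiv c\bmod2$, $|v^2|\le|c^2|$, and $f_v(t)=0$ for some
$t\in\overline Q$, then
\[v=v(z,\eps)=z-\textstyle\sum\eps_is_i\qquad
\text{with $z\in\Min(w)$ and $\eps_i=\pm1$.}\]
\item[(ii)] The zeros of $f_{v(z,\eps)}$ lie in $Q$, are regular, and are
finite in number. If $d(z,\eps)$ is their number counted with sign, then for
each $z$
\[\sum_\eps\eps_1\cdots\eps_b\,d(z,\eps)=1.\]
\end{description}
\end{lemma}

\begin{proof}
Part (i) is proved as in \cite[Lemma~1]{Fr2}. The anti-self-dual form
representing $v$ has bounded $L^2$ norm and odd periods on the $\Si_i^+$.
Hence $t_i<t_*$ for all $i$, with $t_*$ independent of $T$. Write
$v=z+\sum(k_i\sigma_i+l_is_i)$ with $z\in w+2\cl$, $k_i$ even and $l_i$ odd.
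If (i) failed for a sequence $T\to\infty$, then along a subsequence $t$ would
converge in $\overline Q$ and the forms would converge to anti-self-dual
forms on the pieces. So $k_i^2-l_i^2\le0$. This means $k_i^2-l_i^2\le-1$,
with equality only for $(k_i,l_i)=(0,\pm1)$. As $|z^2|\ge|w^2|$ and
$|v^2|\le|w^2|+b$, equality holds throughout, a contradiction.

As in \cite[Section~8]{Fr2}, a small change of metric in a ball makes $0$ a
regular value of each $f_{v(z,\eps)}$ on each open face of $\overline Q$.
Here we use that $z\ne0$, so that the anti-self-dual form is non-zero on the
component containing the ball. Boundary faces have dimension less than $b$
and therefore contain no zeros. For fixed $z$ the formula
\[F_z(\eps_1t_1,\dots,\eps_bt_b)=f_{v(z,\eps)}(t)\]
defines a continuous map $F_z:[-t_*,t_*]^b\to\R^b$. The proof of
\cite[Lemma~1]{Fr2} shows that if first $t_*$ and then $T$ are chosen large,
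the $i$'th component of $f_{v(z,\eps)}$ has sign $\eps_i$ where $t_i=t_*$.
So $F_z$ has degree one, and this degree is the sum in (ii).
\end{proof}

Thus $\cm_k$ contains no reducibles for $k<0$. As in \cite[Section~8]{Fr2} we
make the reducibles in $\cm_0$ regular by local perturbations and remove
small neighbourhoods of them. This leaves a manifold $\cm_0'$ whose boundary
components are projective spaces of complex dimension $|w^2|-2$. Set
$\cm'_k=\cm_k$ for $k<0$.

\section{Cutting down the moduli spaces}

Let $\mathbb E$ be the $3$-plane bundle associated to the base-point
fibration. We cut down by generic geometric representatives of three kinds.

The symbol $\ba$ stands for representatives of $\mu(a_1),\dots,\mu(a_m)$,
defined by restriction to subsets of $W^-$. Since $c\cdot a_j$ is even,
$\mu(a_j)$ is the first Chern class of a determinant line bundle
\cite[Section~5.2]{DK}, so no denominators occur.

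The symbols $x_i$ and $y_i$ stand for representatives of $p_1(\mathbb E)$
and $w_2(\mathbb E)$. These are the loci where two sections of
$\mathbb E\otimes\mathbb C$, respectively $\mathbb E$, are linearly
dependent. (Our $x_i$ is $-4$ times that of \cite{Fr2}.) For small $t_i$ the
sections are defined by restriction to a subset of $W^-$. For large $t_i$
they are defined by restriction to a band around $\Si_i^+$ in the fixed
neighbourhood of $\Si_i^+$. In between we interpolate as in
\cite[Section~7]{Fr2}, avoiding $V_j$ for $j\ne i$.

The subsets are chosen so that the representatives which involve any given
point of $W$ have total codimension at most $4$. For a monomial $\zeta$ in
these symbols we write $\zeta\cdot\cm$ for the cut-down space.

\begin{lemma}\label{ends}
Let $\cm$ be either $\cm_k'$ with $k\le0$, or $\cm_\rho$ with
$\dim\cm_\rho\le\dim\cm_0+2$. Suppose $\zeta\cdot\cm$ has dimension $d\le3$.
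Then a sequence in $\zeta\cdot\cm$ cannot bubble, factor through $\theta$, or
have a reducible limit. A limit with some $t_i=0$ lies in a cut-down space of
dimension at most $d-3$.
\end{lemma}

\begin{proof}
Pass to a chain-convergent subsequence and let $A$ be the limit on the
component containing $W^-$. It is not flat, because $c$ is odd on a sphere
in $W^-$. If some $t_i\to\infty$ then $A$ is irreducible, since all flat
connections over $S^1\times\Si_i^+$ are.

On a summand $\cpb$ which splits off, the limit has $w_2\neq0$ and hence
$p_1\le-1$. So if $A$ were reducible, then by adding $s_i$ to its class for
each such summand we would get a class $v$ with $f_v(t)=0$, $v^2=c^2-4k$ and
$\dim\cm_k\le\dim\cm$. If $\cm=\cm_\rho$ there is also a factorization
through $\theta$, so $\dim\cm_k\le\dim\cm-4$ and $k<0$. By Lemma~\ref{red}
the only possibility is convergence to a reducible point of $\cm_0$, and
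neighbourhoods of these have been removed.

We can therefore count dimensions. A bubble lowers the dimension by $8$ and
removes conditions of codimension at most $4$. Factorization through $\theta$
lowers it by at least $4$. If $t_i\to0$ we lose one parameter, and the
summand $\cpb$ takes away at least two more dimensions, while all conditions
are retained.
\end{proof}

It follows that $\zeta\cdot\cm$ is finite when $d=0$. When $d=1$ it has two
kinds of ends: factorizations through irreducible flat connections over $Y$,
and ends where exactly one $t_i$ tends to $\infty$. As in
\cite[Section~10]{Fr2}, the number of the latter is a pairing
\begin{equation}\label{pairing}
\langle\phi_i,\Psi_i\rangle
\end{equation}
in the Floer complex of $S^1\times\Si_i^+$. Here $\phi_i$ counts instantons
over $\R^2\times\Si_i^+$ cut down by the factors $x_i,y_i$ of $\zeta$, and
$\Psi_i$ counts instantons over $W\setminus\Si_i^+$ cut down by the remaining
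factors, with the other $t_j$ varying freely.

\section{Boundary points and ends}\label{main}

Let $\V_g$ be the integral Floer cohomology ring of $S^1\times\Si$, where
$\Si$ has genus $g$ and the bundle is pulled back from the non-trivial
$SO(3)$ bundle over $\Si$. We use the $\z/4$ graded version, which is the
quotient of the $\z/8$ graded ring by an involution of degree $4$. The
relative invariants of $D^2\times\Si$ for $2\mu(\Si)$, for
$p_1(\mathbb E)$, and for the $\mu$-classes of a symplectic basis of
$H_1(\Si)$ are denoted $\al$, $\beta$, $\psi_1,\dots,\psi_{2g}$. Let $\cn_g$
be the moduli space of flat connections in the bundle over $\Si$. We need the
following facts, for which see \cite[Section~3]{Mu} and
\cite[Sections~2, 6 and 7]{Sc}.
\begin{description}
\item[(a)] For a perturbation given by a perfect Morse function on $\cn_g$
the Floer differential vanishes. The group $\V_g$ is free. Filtered by Morse
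index, it has associated graded ring $H^*(\cn_g;\z)$, and
$\al,\beta,\psi_j$ have the corresponding cohomology classes as leading
terms.
\item[(b)] $\al^2-\beta\in8\V_g$, and $\al$ mod~$2$ is the relative invariant
for $w_2(\mathbb E)$.
\end{description}
We always use perturbations as in (a). Let $\ci_g\subset\V_g$ be the ideal
generated by the $\psi_j$, and set
\[\Delta=\beta^2-64,\qquad\Phi_{2k}(\beta)=\Delta^k,\qquad
\Phi_{2k+1}(\beta)=\beta\Delta^k.\]

\begin{prop}\label{rel}\
\begin{description}
\item[(i)] $\al^g\in2\V_g$.
\item[(ii)] $\Delta^{\lceil g/2\rceil}\in\ci_g\otimes\z[\frac12]$.
\item[(iii)] If $\Psi:\V_g\to\z$ is additive and vanishes on $\ci_g$, then
$v_2(2\Psi(\Phi_n))\ge\nu(g,2n+2)$ for all $n\ge0$.
\end{description}
\end{prop}

This is trivial for $g=0$, since $\V_0=0$. We first deduce
Theorem~\ref{gen} from it.

\begin{proof}[Proof of Theorem~\ref{gen} (i) and (ii)]
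In case (i) let $R=\z$ and $\tau=\tau(Y)$. In case (ii) let $R=\z/p$ and
$\tau=1$. There is a cochain $\xi=\sum\xi_\rho\rho\in CF^0(\overline Y;R)$
with $\tau\delta'+d\xi=0$. We may assume that the even number
$N=|w^2|-m-4(b-1)$ is positive, and write $N=2n+2$. Let $\hcm$ be the
$1$-dimensional part of
\[\ba\,\Phi_n(x_1)\prod_{i\ge2}(x_i^2-64)\cdot
\sum_{k\le0}\Bigl(\tau\cm'_k+\sum_\rho\xi_\rho\cm_\rho\Bigr),\]
where in the $k$'th term $\dim\cm_\rho=\dim\cm_k$.

Only the leading monomial, of degree $2|w^2|-4$, gives boundary points. On
the link of a reducible with class $v=v(z,\eps)$ it evaluates to $\ba(z)$.
By \cite[Section~9]{Fr2} the link is counted, up to an overall sign, with the
sign of the zero of $f_v$ times
\[(-1)^{((v+c)/2)^2}=(-1)^{((z+w)/2)^2}\eps_1\cdots\eps_b.\]
Since $v$ and $-v$ give the same reducibles, Lemma~\ref{red} yields
\[\#\partial\hcm=\pm\tfrac12\,\tau\,|\ct|\,\eta(\cl,w,\ba).\]

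The ends coming from $Y$ cancel because $\tau\delta'+d\xi=0$. For $i\ge2$ we
have $\phi_i=\beta^2-64=0$ on the chain level, so \eqref{pairing} vanishes.
For $i=1$ we have $\phi_1=\Phi_n$. The chain $\Psi_1$ is homogeneous mod~$8$,
and so it defines an additive map $\Psi:\V_g\to R$ with
\begin{equation}\label{count}
\Psi(\Phi_n)=\pm\tfrac12\,\tau\,|\ct|\,\eta(\cl,w,\ba).
\end{equation}

The group $H_1(W\setminus\Si_1^+;\z)$ has order $|\ct|$. Hence, by
\cite[Sections~10 and 11]{Fr2}, cutting down $\Psi_1$ further by the
$\mu$-class of a loop gives zero once $2|\ct|$ is inverted. That argument
counts ends of $1$-dimensional spaces, and it applies to our family because
there are no ends with $t_i\to0$ and $\phi_i=0$ for $i\ge2$. Thus $\Psi$
vanishes on $\ci_g$, for both choices of $R$.

If $N>4\lceil g/2\rceil$ then $n\ge2\lceil g/2\rceil$, so \eqref{count} is
zero in $R$ by Proposition~\ref{rel}~(ii). This proves (ii) and the vanishing
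statement in (i). The congruence in (i) follows from \eqref{count} and
Proposition~\ref{rel}~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gen} (iii)]
We count mod~$2$. Suppose $q_2(Y)=0$, $\bar\eta(\cl,w,\ba)=1$ and
$|w^2|-m-1>\sum g_i$. Choose $n_i\ge g_i$ with $\sum n_i=|w^2|-m-2$, and set
$\zeta=\ba\prod y_i^{n_i}$. By (a), (b) and Proposition~\ref{rel}~(i), every
$\phi_i=\al^{n_i}$ is zero on the chain level. So ends with $t_i\to\infty$
never contribute.

Let $D=\sum_\rho\#(\zeta\cdot\cm_\rho)\,\rho$, the sum being over the spaces
with $\dim\cm_\rho=\dim\cm_0-1$. Counting ends of the $1$-dimensional spaces
$\zeta\cdot\cm_\rho$ shows that $D$ is a cocycle. Counting ends and boundary
points of $\zeta\cdot\cm'_0$ gives
\[\delta D=|\ct|\sum_{z\in\Min(w)/\pm1}\ba(z)\sum_\eps d(z,\eps)
=\bar\eta(\cl,w,\ba)=1,\]
because $w_2(\mathbb E)$ restricts to the generator on each link.

To compute $u_3[D]$, choose a compact, connected, codimension~$0$
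submanifold $K\subset W^-$ which carries $H_1(W)$ and contains the sphere of
Proposition~\ref{reduce}. Over the space of irreducible connections on $K$,
the bundle $\mathbb E$ is the adjoint bundle of a Hermitian $2$-plane bundle
\cite[Proposition~2.1]{Fr3}. A generic section $e$ of the latter vanishes in
codimension $4$. So the trace-free part of $ie\otimes e^*$ is a section of
$\mathbb E$ with no zeros on the spaces $\zeta\cdot\cm_\rho$ of dimension at
most $3$, or on their limits.

Now move the base-point from $K$ out along $\R_+\times Y$, avoiding the
$V_i$, as in \cite[Section~3.2]{Fr1}. This gives a generic family of sections
of $\mathbb E$, indexed by $r\in[0,\infty)$. It starts with the section just
described, and for large $r$ it consists of translates of the section which
defines the cochain map $v_3$ inducing $u_3$. Consider its zeros in
$[0,\infty)\times(\zeta\cdot\cm_\rho)$. By Lemma~\ref{ends} they define a
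cochain $D'$ when $\zeta\cdot\cm_\rho$ has dimension $2$. When this dimension
is $3$ they form a $1$-manifold without boundary. It has no ends with
$t_i\to0$, since the limit would lie in a space of dimension at most $-2$.
Counting its ends we find $v_3D=dD'$.

Thus $u_3[D]=0$ and $\delta_0[D]=1$. By \eqref{qtwo} this contradicts
$q_2(Y)=0$.
\end{proof}

\section{Relations in the Floer ring}

In this section we prove parts (i) and (ii) of Proposition~\ref{rel}. Set
$\ga=-2\sum_{j=1}^g\psi_j\psi_{j+g}$ and $\beta_r=\beta+(-1)^r8$. Define
polynomials $p_r$ by $p_0=1$, $p_r=0$ for $r<0$, and
\begin{equation}\label{rec}
(r+1)p_{r+1}=\al p_r+r\beta_rp_{r-1}+2\ga p_{r-2}.
\end{equation}
Mu\~noz \cite{Mu} proved that $\V_g\otimes\q$ is generated by
$\al,\beta,\psi_j$, and that the relations are generated by the products
$\vartheta p_r$, where $\vartheta$ is a primitive element of degree $d$ in
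the exterior algebra on the $\psi_j$ and $r\ge g-d$. The same holds for
$H^*(\cn_g;\q)$ if $\beta_r$ is replaced by $\beta$ in \eqref{rec}, see
\cite{KN}.

Set $\pi_r=\beta_{r+1}\cdots\beta_g$, with $\pi_r=1$ for $r\ge g$. When
$\ga=0$, \eqref{rec} and descending induction on $r$ show that the ideal
generated by the $p_r$ with $r\ge g$ contains every $\pi_rp_r$. By
\eqref{rec} again, these elements span an ideal over $\q[\beta]$. Therefore
\begin{equation}\label{quot}
(\V_g/\ci_g)\otimes\q=\bigoplus_{r=0}^{g-1}\bigl(\q[\beta]/\pi_r\bigr)\,p_r.
\end{equation}

Let $C_r=(1-\beta_ry^2)^{1/2}$, a power series in $y$. Since
\[C_1C_2\frac d{dy}(y^rC_{r+1})
=ry^{r-1}C_r-(r+1)\beta_{r+1}y^{r+1}C_{r+2},\]
the recursion \eqref{rec} is equivalent to
\begin{equation}\label{genfn}
\sum_rp_r\,y^rC_{r+1}=\exp\int_0^y\frac{\al+2\ga y^2}{C_1C_2}\,dy.
\end{equation}
For $\ga=0$ this is a form of the classical generating function for the
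Stieltjes--Carlitz polynomials.

\begin{proof}[Proof of Proposition~\ref{rel} (i)]
Let $R$ be the polynomial ring over $\z_{(2)}$ in $\al$, $\ga$ and
$(\al^2-\beta)/8$. As $\beta_r\equiv\al^2\bmod8R$, each $C_r$ is
$(1-\al^2y^2)^{1/2}$ times an element of $1+4y^2R[[y^2]]$. Integrating an
even series introduces only odd denominators. So the integral in
\eqref{genfn} differs from $\int_0^y\al\,dy/(1-\al^2y^2)$ by an element of
$2yR[[y]]$. The exponential of such an element is $1$ mod~$2$, because
$v_2(2^k/k!)\ge1$ for $k\ge1$. Dividing \eqref{genfn} by
$(1-\al^2y^2)^{1/2}$ and separating even and odd powers of $y$, we conclude
that $p_r\in R$ and
\[\sum p_ry^r\equiv(1-\al y)^{-1}\mod2R[[y]].\]
By (a) and (b) there is a homomorphism $R\to\V_g\otimes\z_{(2)}$ taking $p_g$
to zero. Hence $\al^g\in2\V_g$.
\end{proof}

For the rest of this section we work mainly in $H^*(\cn_g)$, where
$\al,\beta,\psi_j,p_r$ denote the undeformed classes. The series
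$F(y)=\sum p_ry^r$ satisfies
\begin{equation}\label{ode}
(1-\beta y^2)F'=(\al+\beta y+2\ga y^2)F.
\end{equation}
Let $K_d$ be the index bundle of the Dirac operator on $\Si$ coupled to a
universal bundle $\mathbb U\to\cn_g\times\Si$ of odd degree $d$. It has rank
$d$. By \cite[Section~9]{AB}, $H^*(\cn_g;\z)$ is torsion-free and is
generated by the K\"unneth components of the $c_j(\mathbb U)$ and the Chern
classes of $K_d$. Let $\hat c_r$ be the Chern classes of $K_d$ twisted
formally by $(\det\mathbb U|_{\cn_g})^{-1/2}$. By the index theorem, the
power sums of twice the twisted Chern roots are $d\beta^j$ in degree $2j$ and
$-\al\beta^j+4j\ga\beta^{j-1}$ in degree $2j+1$. This gives the formula
(compare Zagier \cite{Z})
\begin{equation}\label{chern}
\sum_r\hat c_r(-2y)^r=F(y)\,(1-\beta y^2)^{(d+1)/2}
\exp\frac{-2\ga y^3}{1-\beta y^2}.
\end{equation}

\begin{lemma}\label{span}
The quotient of $H^*(\cn_g;\z[\frac12])$ by the ideal generated by the
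$\psi_j$ is spanned by the classes $\beta^sp_r$ with $r+s<g$.
\end{lemma}

\begin{proof}
The classes $\ga^k/k!$ are integer polynomials in the $\psi_j$. So
\eqref{chern} shows that the $p_r$ lie in $H^*(\cn_g;\z[\frac12])$, and that
they generate this ring together with $\beta$ and the $\psi_j$. Integrating
\eqref{ode} one finds
\[F(y_1)F(y_2)=\frac{F(y_3)\,e^{-2\ga y_1y_2y_3}}{1+\beta y_1y_2},
\qquad y_3=\frac{y_1+y_2}{1+\beta y_1y_2}.\]
Hence the $p_r$ span the ring as a module over $\z[\frac12][\beta,\psi_j]$.
It remains to show that $\beta^sp_r$ lies in the ideal when $r+s\ge g$. We
use a non-invariant form of the relations in \cite{Z}.

Put $\kappa_j=-4\psi_j\psi_{j+g}$, so that $\kappa_j^2=0$ and
$\sum\kappa_j=2\ga$. For $I\subset\{1,\dots,g\}$ let $p_{r,I}$ be the
coefficient of $y^r$ in $F\prod_{i\in I}(\beta+\kappa_iy)$. From \eqref{ode},
\begin{equation}\label{recI}
(r+1)p_{r+1,I}=\al p_{r,I}+r\beta p_{r-1,I}
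+\sum_{j\notin I}\kappa_jp_{r-2,I}+\sum_{i\in I}\kappa_ip_{r,I\setminus i}.
\end{equation}
Let $\vartheta$ be a product of factors $\psi_j$ and $\kappa_j-\kappa_k$
whose indices are all distinct and form a set
$J\subset\{1,\dots,g\}\setminus I$. Then $\vartheta$ is primitive of degree
$|J|$, and $\vartheta\sum_{j\in J}\kappa_j=0$. We claim that
\[\vartheta p_{r,I}=0\qquad\text{for $r\ge g-|I|-|J|$.}\]
For $I=\emptyset$ these are the relations quoted above. Assume the claim for
sets of size at most $|I|$. Let $L$ be the complement of $I\cup J$, and
suppose $r=|L|\ge1$. Multiplying \eqref{recI} by $\vartheta$ and using the
induction hypothesis we obtain
\[\sum_{j\in L}\vartheta p_{r-1,I\cup j}=0.\]
Two terms of this sum differ by
$\vartheta(\kappa_j-\kappa_k)p_{r-2,I}=0$, so each term vanishes. For
$r'\ge r$ both terms of
$\vartheta p_{r',I\cup j}=\beta\vartheta p_{r',I}+\vartheta\kappa_jp_{r'-1,I}$
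vanish by induction. This proves the claim. The lemma follows on taking
$\vartheta=1$, since $p_{r,I}\equiv\beta^{|I|}p_r$ modulo the ideal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rel} (ii)]
By (a) and Lemma~\ref{span}, the module $(\V_g/\ci_g)\otimes\z[\frac12]$ has
$g(g+1)/2$ generators. By \eqref{quot} this is also its rank, so it is free.
Now $\Delta^{\lceil g/2\rceil}$ is a multiple of $\pi_0$, hence zero in
\eqref{quot}.
\end{proof}

\section{Integral classes and the blow-up formula}

It remains to prove Proposition~\ref{rel}~(iii). Let $A=\q[\al^2,\beta]$ be
the polynomial ring, with $\al^2$ and $\beta$ of degree one. Let
$\Lambda_g\subset A$ consist of the polynomials whose image in
$\V_g\otimes\q$ lies in $\V_g+\ci_g\otimes\q$, and set
$\Lambda=\bigcap_g\Lambda_g$. This is a $\z[\beta]$-module.

\begin{lemma}\label{lead}
For every $k$, $\Lambda$ contains a polynomial of degree $k$ in which
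$\al^{2k}$ has coefficient $1/(4^k(2k)!)$.
\end{lemma}

\begin{proof}
The class $c_{d+1}$ of a virtual bundle of rank $d\ge0$ is unchanged by
twisting with a line bundle. So for $d=2k-1$ the class $\hat c_{2k}$ in
\eqref{chern} is integral, and it has the stated coefficient. Lift it to a
homogeneous element of $\V_g$. By (a), the lift is the same polynomial plus
monomials whose degrees are lower by multiples of $4$. Dropping all terms
which involve the $\psi_j$ we obtain an element of $\Lambda_g$ of the
required form.

Adding a trivial handle to $\{0\}\times\Si\subset D^2\times\Si$ and removing
a neighbourhood of the new surface gives a cobordism. As in
\cite[Section~4]{Mu}, the induced map $\V_{g+1}\to\V_g$ preserves
polynomials in $\al,\beta$ and takes $\ci_{g+1}\otimes\q$ into
$\ci_g\otimes\q$. Hence $\Lambda_{g+1}\subset\Lambda_g$. For $g>2k$ the
polynomials of degree at most $k$ inject into \eqref{quot}. Those in
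$\Lambda_g$ then form a finitely generated group, which contains the integer
polynomials with finite index. A decreasing sequence of such groups is
eventually constant.
\end{proof}

We recall the blow-up formula of \cite{FS}; for $b_2^+=1$ see
\cite[Theorem~2.7]{EG}. We write $\beta$ for $-4$ times the point class.
There are power series $B(t)=1+\cdots$ and $S(t)=t+\cdots$ over $\q[\beta]$
such that, in corresponding chambers and up to an overall sign,
\[D^c_{Z\#\cpb}(ze^{te})=D^c_Z(zB(t)),\qquad
D^{c+e}_{Z\#\cpb}(ze^{te})=D^c_Z(zS(t)),\]
where $e$ is the exceptional class and $z$ comes from $Z$. By the explicit
formulae in \cite{FS}, $\vp=S/B$ is the odd elliptic function with
\begin{equation}\label{ell}
(\vp')^2=1+\tfrac14\beta\vp^2+\vp^4.
\end{equation}
Define $\chi_k\in A$ by
\[\cosh(t\al/2)=\sum_k\chi_k\,\vp'(t)\,\vp(t)^{2k}.\]
As a polynomial in $\al$, $\chi_k$ has leading term $\al^{2k}/(4^k(2k)!)$.

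\begin{prop}\label{integral}
$\chi_k\in\Lambda$ for all $k$.
\end{prop}

\begin{proof}
Write the polynomial of Lemma~\ref{lead} as
$z=\chi_k+\sum_{j<k}\lambda_j\chi_j$ with $\lambda_j\in\q[\beta]$. By
induction on $k$ it suffices to show that $\lambda_j\in\z[\beta]$.

Let $Z=\cp\#\cpb$, with standard basis $H,e_0$. For odd $q\ge3$ let $D_q$ be
the Donaldson invariant of $Z$ for $c_1=H$, in the chamber of
$\omega=qH+e_0$. This class lies on no wall, as $H\cdot\omega$ is odd. We
will show that
\begin{equation}\label{Dq}
D_q(\beta^i\lambda_j)\in\z\qquad\text{for all $i\ge0$.}
\end{equation}
Let $d$ be large and even, and set $n=d^2\omega^2$. In $Z\#n\cpb$ consider
the classes
\[\sigma=d\omega+e_1+\dots+e_n,\quad c=H+e_1+\dots+e_{2j+1},\quad
u=H+qe_0+e_1-e_n.\]
Then $\sigma^2=u\cdot\sigma=u\cdot c=0$, and $c\cdot\sigma$ is odd. Represent
$\sigma$ by a surface and put $\al=2\sigma$. By the gluing formula
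\cite[Section~3]{Mu},
\begin{equation}\label{glue}
(D^c+D^{c+\sigma})(u\beta^iz),
\end{equation}
computed in the chamber adjacent to $\sigma$, is the pairing of $z$ with an
integral Floer homology class. This class vanishes on the ideal generated by
the $\psi$'s, since the manifold is simply-connected. So \eqref{glue} is an
integer.

We check that for large $d$ no relevant wall separates $\sigma$ from
$\omega$. Such a wall is given by a class $\xi=\xi_0+\sum m_le_l$, where
$\xi_0\in H^2(Z)$, $\xi_0\cdot\omega$ is odd, and $0<-\xi^2\le M$ with $M$
independent of $d$. Suppose $\xi$ is orthogonal to $d\omega+r\sum e_l$ with
$0\le r\le1$. If $\bar m$ is the mean of the $m_l$ then
$d\,\xi_0\cdot\omega=rn\bar m$. Since
$\xi_0^2\le(\xi_0\cdot\omega)^2/\omega^2$, it follows that
\[\sum(m_l-\bar m)^2+(1-r^2)n\bar m^2\le M.\]
If $m_*$ is an integer nearest to $\bar m$, then $\sum|m_l-m_*|\le4M$. Hence
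\[|\xi\cdot\sigma|=
\bigl|d(\xi_0\cdot\omega-m_*d\omega^2)-\textstyle\sum(m_l-m_*)\bigr|
\ge d-4M.\]
On the other hand $|\xi\cdot\sigma|=(1-r)n|\bar m|$. This is at most $4M$ if
$m_*=0$, and at most $2M$ if $m_*\ne0$, since then $|\bar m|\ge\frac12$. So
there is no such wall when $d>8M$.

We may therefore compute \eqref{glue} by the blow-up formula. The term
$D^{c+\sigma}$ vanishes for large $d$, since its generating series contains
the factor $S(t)^{n-2j-2}$. For the other term,
\[D^c(u\beta^ie^{t\sigma})=\pm D_q\Bigl(\beta^ie^{td\omega}B^n\vp^{2j}
\bigl(\vp'+(H+qe_0)\vp\bigr)\Bigr).\]
Apart from the sign, each Taylor coefficient of the right hand side is a
polynomial in $d$ with rational coefficients. So the same is true of
\eqref{glue}. This polynomial is an integer for all large even $d$, hence
also for $d=0$. For $d=0$ the even part of the series is
$D_q(\beta^i\vp'\vp^{2j})$, so the value on $\chi_l$ is $D_q(\beta^i)$ for
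$l=j$ and zero otherwise. As this holds for every $i$, the value on $z$ is
$D_q(\beta^i\lambda_j)$. This proves \eqref{Dq}.

Finally consider $\partial=D_{2l+1}-D_{2l-1}$ for large $l$. The walls
between the two chambers are given by $\xi=xH+ye_0$ with $x>0$ odd, $y$ even,
and $|y/x-2l|<1$. The least value of $-\xi^2$ is $4l^2-1$, attained only by
$H+2le_0$. By the wall-crossing formula in lowest degree \cite{KoM},
$\partial(\beta^i)$ is zero for $i<2l^2-2$ and $\pm1$ for $i=2l^2-2$. It is
an integer for all $i$. Now \eqref{Dq} shows that the leading coefficient of
$\lambda_j$ is an integer, and then successively that all its coefficients
are.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rel} (iii)]
Put $\ga=0$ and $y=\vp/(2\vp')$ in \eqref{genfn}. By \eqref{ell},
\[C_1=\frac{1+\vp^2}{\vp'},\qquad C_2=\frac{1-\vp^2}{\vp'},\qquad
\frac{dy}{dt}=\frac{C_1C_2}2.\]
So the right hand side of \eqref{genfn} becomes $e^{t\al/2}$. Identify $A$
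with $\q[\beta,P]$ as a $\q[\beta]$-module (not as a ring) by
$p_{2j}\mapsto P^j$, and set $U=(P-\beta)/4$. The even part of \eqref{genfn}
then reads
\[\sum_k\chi_k\vp^{2k}=\frac{C_1}{\vp'(1-Py^2)}
=\frac{1+\vp^2}{1-U\vp^2+\vp^4}.\]
Thus $\chi_k$ is a monic integer polynomial of degree $k$ in $U$. By
Proposition~\ref{integral}, the rational extension of $\Psi$ takes integer
values on $\z[\beta,U]=\z[P,U]$.

Set $V=U^2-4$ and $r=\lceil g/2\rceil$. Then
\[\Delta=P^2-8PU+16V,\qquad\beta-8=P-4(U+2).\]
By \eqref{quot}, $\Psi$ vanishes on the ideal $(P,\Delta)^r=(P,V)^r$ of
$\q[P,U]$. If $g$ is odd it also vanishes on $(U+2)(P,V)^{r-1}$.

The monomials $P^iV^jU^\eps$ with $\eps\in\{0,1\}$ form a basis of
$\z[P,U]$. Give the term $\lambda P^iV^jU^\eps$ the weight
$v_2(\lambda)+4(i+j)+\eps$, and give a polynomial the least weight of its
terms. As $U^2=V+4$ has weight $2$, the weight of a product is at least the
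sum of the weights. Now $\Delta$ has weight $8$ and $\beta=P-4U$ has weight
$3$. So every term of $\Phi_n$ has weight at least
\[w_n=4n-1+[\,n\text{ even}\,].\]
Only terms with $i+j\le r-1$ contribute to $\Psi(\Phi_n)$. If $g=2r$, their
coefficients have valuation at least $w_n-4(r-1)-1=w_n-2g+3$. If $g=2r-1$ we
may replace $U$ by $-2$ in the terms with $i+j=r-1$, and then all
coefficients have valuation at least $w_n-4(r-1)=w_n-2g+2$. In both cases
\[v_2(2\Psi(\Phi_n))\ge4n-2g+2+[\,g\text{ even}\,]+[\,n\text{ even}\,]
=\nu(g,2n+2).\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott, The Yang--Mills equations over Riemann
surfaces, \emph{Phil. Trans. Roy. Soc. London A} 308 (1983), 523--615.

\bibitem{D} S.~K. Donaldson, \emph{Floer homology groups in Yang--Mills
theory}, Cambridge University Press, 2002.

\bibitem{DK} S.~K. Donaldson and P.~B. Kronheimer, \emph{The geometry of
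four-manifolds}, Oxford University Press, 1990.

\bibitem{EG} G.~Ellingsrud and L.~G\"ottsche, Wall-crossing formulas, Bott
residue formula and the Donaldson invariants of rational surfaces,
arXiv:alg-geom/9506019.

\bibitem{FS} R.~Fintushel and R.~J. Stern, The blowup formula for Donaldson
invariants, \emph{Ann. of Math.} 143 (1996), 529--546.

\bibitem{Fr1} K.~A. Fr\o yshov, Equivariant aspects of Yang--Mills Floer
theory, \emph{Topology} 41 (2002), 525--552.

\bibitem{Fr2} K.~A. Fr\o yshov, An inequality for the $h$-invariant in
instanton Floer theory, \emph{Topology} 43 (2004), 407--432.

\bibitem{Fr3} K.~A. Fr\o yshov, Mod 2 instanton homology and 4-manifolds with
boundary, arXiv:2307.03950.

\bibitem{KN} A.~D. King and P.~E. Newstead, On the cohomology ring of the
moduli space of rank 2 vector bundles on a curve, \emph{Topology} 37 (1998),
407--418.

\bibitem{KoM} D.~Kotschick and J.~W. Morgan, $SO(3)$-invariants for
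4-manifolds with $b_2^+=1$. II, \emph{J. Differential Geom.} 39 (1994),
433--456.

\bibitem{Mu} V.~Mu\~noz, Ring structure of the Floer cohomology of
$\Si\times S^1$, \emph{Topology} 38 (1999), 517--528.

\bibitem{Sc} C.~Scaduto, On definite lattices bounded by a homology 3-sphere
and Yang--Mills instanton Floer theory, arXiv:1805.07875.

\bibitem{Z} D.~Zagier, On the cohomology of moduli spaces of rank two vector
bundles over curves, in \emph{The moduli space of curves}, Progr. Math. 129,
Birkh\"auser, 1995, 533--563.

\end{thebibliography}

\end{document}
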